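\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[a4paper,margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Afe}{\widehat{\mathfrak{A}}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathsf{d}}
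\newcommand{\nn}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{On the invariance of the extended CAR algebra for interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Siebert's theorem that the dynamics of fermions in $\IR^d$ with a pair potential vanishing at infinity acts by $*$-automorphisms on the extended CAR algebra, continuously on every particle sector. We approximate the propagator by alternating products of the free propagator and the exponential of the time-integrated interaction, and show that each factor preserves the algebra. The argument is self-contained. It needs no Dyson series and no structure theory of the particle sectors, and it covers observables that change the particle number at no extra cost.
\end{abstract}

\section{Introduction}

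An algebraic description of an infinitely extended quantum system requires an algebra of observables that the time evolution maps into itself. For free fermions in $\IR^d$ the CAR algebra has this property. With a pair interaction, trouble has long been expected, because the Pauli principle does not bound the number of particles in a small region \cite[p.~354]{BR97}. Siebert \cite{Sie26} recently confirmed this: for a large class of potentials, the dynamics is not pointwise norm continuous on the CAR algebra and does not preserve it.

One remedy is to change the interaction. With an ultraviolet cutoff, the dynamics on the CAR algebra was constructed by Narnhofer and Thirring \cite{NT90} and, by means of Lieb--Robinson bounds, in \cite{GNRS20,HLS25}.

Another remedy is to enlarge the algebra. Buchholz \cite{Buc18,Buc20} did so for bosons, completing the resolvent algebra of \cite{BG08} with respect to the operator norms on the particle sectors. Siebert \cite{Sie25} defined the corresponding extension of the CAR algebra and proved that it is invariant. His proof, the only one known to us, follows the bosonic scheme. It determines the restriction of the gauge invariant algebra to each sector and identifies the extension with an inverse limit of these restrictions. Three lemmas from \cite{Buc18} then control the Dyson series within a sector, and clustering arguments show that its terms are compatible with the maps between sectors. A second analysis of the Dyson series handles the creation operators.

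Our aim is a direct proof of the same theorem. Write $H=H^0+\Vb$ for the splitting into kinetic energy and interaction. We use the product formula
\begin{equation}\label{eq:intro}
 e^{\ii tH}=\lim_{N\to\infty}\bigl(e^{\ii M_{t/N}}\,e^{\ii tH^0/N}\bigr)^N,
 \qquad M_\tau:=\int_0^\tau e^{\ii sH^0}\,\Vb\,e^{-\ii sH^0}\dd s,
\end{equation}
which holds in operator norm on each sector. The free factor preserves polynomials in the creation and annihilation operators. For the other factor, the Leibniz rule leaves only the commutator $[M_\tau,a^*(f)]$ to be examined. This is a cubic expression $a^*a^*a$ with a compact kernel, and hence a limit of polynomials. The same polynomials approximate it on all sectors, so no compatibility between sectors has to be checked.

The individual ingredients have precedents. That integration along the free evolution produces compact operators is an observation of Buchholz and Grundling \cite{BG08}, and commutators with $M_\tau$ are also the basic objects in \cite{Buc18,Buc20,Sie25}. Our Lemma~\ref{lem:compact} is a version of \cite[Lemma~5.2]{Sie25}, which is modelled on \cite[Lemma~A.8]{Buc20}. We prove it in full, keeping from there the idea of squaring the integral. Wick monomials with compact kernels are familiar from mean field theory \cite{AN11}. Formula \eqref{eq:intro} is the first order Magnus approximation \cite{Mag54} in the interaction picture, which An, Fang and Lin \cite{AFL22} use for quantum simulation. In a related spirit, Buchholz \cite{Buc26} regularizes the bosonic interaction so that its commutators stay in the algebra while the propagator changes little in norm, taking the invariance theorem as known. Our contribution is to combine these ingredients so that the inverse limit, the clustering arguments and the Dyson series all drop out.

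Section~\ref{sec:model} fixes the model and states the results. In Section~\ref{sec:structure} we describe the extended algebra in terms of polynomials. Section~\ref{sec:averaged} treats the factor $e^{\ii M_\tau}$, and Section~\ref{sec:full} contains the product formula and the proofs of the main results.

\section{Model and main results}\label{sec:model}

The setting is that of \cite{Sie25}. Let $\hs:=L^2(\IR^d)$, $d\ge1$, and let $P_n$ be the orthogonal projection onto the antisymmetric vectors in $\hs^{\otimes n}$. Put $\FS_0:=\IC$, $\FS_n:=P_n\hs^{\otimes n}$ and $\FS:=\bigoplus_{n\ge0}\FS_n$. For $f\in\hs$ and $\psi\in\FS_n$,
\begin{equation}\label{eq:fields}
 a^*(f)\psi:=\sqrt{n+1}\,P_{n+1}(f\otimes\psi),\qquad
 a(f)\psi:=\sqrt n\,\bigl(\langle f|\otimes\Id\bigr)\psi,
\end{equation}
with $a(f)=0$ on $\FS_0$. These operators are mutually adjoint, have norm $\nn f$, and obey the canonical anticommutation relations (CAR) $\{a(f),a(g)\}=0$ and $\{a(f),a^*(g)\}=\langle f,g\rangle$.

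Let $\chi_R$ be the indicator function of the closed ball of radius $R$ about $0\in\IR^d$. We assume that the pair potential $V\in L^\infty(\IR^d)$ is real and even, and that
\[
 \lim_{R\to\infty}\nn{(1-\chi_R)V}_\infty=0 .
\]
This covers the potentials of \cite{Sie25}, which are in addition continuous. The Hamiltonian $H$, its free part $H^0$ and the interaction $\Vb$ are the direct sums of the self-adjoint operators
\[
 H_n:=H_n^0+V_n,\qquad H^0_n:=\sum_{i=1}^n(-\Delta_i),\qquad V_n:=\sum_{i\ne j}V_{ij}
\]
on $\FS_n$, where $V_{ij}$ multiplies by $V(x_i-x_j)$ and empty sums are zero. Each $V_n$ is bounded. On the algebra $\Lb(\FS)$ of bounded operators we consider the dynamics and the seminorms
\[
 \alpha_t(A):=e^{\ii tH}Ae^{-\ii tH},\qquad \nn A_n:=\nn{A|_{\FS_n}},\quad n\in\IN_0 .
\]

The particle number preserving CAR algebra $\Af_0$ is the norm closed span of $\Id$ and the monomials $a^*(f_1)\cdots a^*(f_m)a(g_1)\cdots a(g_m)$. For $k\in\IN$ set
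\begin{align*}
 \Af_k&:=\lin\{Ba^*(f_1)\cdots a^*(f_k): B\in\Af_0,\ f_j\in\hs\},\\
 \Af_{-k}&:=\lin\{Ba(f_1)\cdots a(f_k): B\in\Af_0,\ f_j\in\hs\}.
\end{align*}
For $k\in\IZ$, let $\Afe_k$ be the closure of $\Af_k$ in $\Lb(\FS)$ in the topology of the seminorms. The \emph{extended CAR algebra} $\Afe$ is the operator norm closure of the algebraic sum $\sum_{k\in\IZ}\Afe_k$. Both $\Afe$ and $\Afe_0$ are $C^*$-algebras, see Lemma~\ref{lem:closure}.

\begin{thm}[{\cite[Theorem~2.1]{Sie25}}]\label{thm:main}
For all $t\in\IR$ and $k\in\IZ$ we have $\alpha_t(\Afe_k)=\Afe_k$ and $\alpha_t(\Afe)=\Afe$. Thus $(\alpha_t)_{t\in\IR}$ is a group of $*$-automorphisms of $\Afe$ and of $\Afe_0$. For every $A\in\Afe$, the map $t\mapsto\alpha_t(A)$ is continuous with respect to each seminorm $\nn\cdot_n$.
\end{thm}

As in \cite{Buc18,Sie25}, averaging in time then produces $C^*$-dynamical systems.

\begin{cor}[{\cite[Corollary~2.2]{Sie25}}]\label{cor:main}
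The elements $A$ of $\Afe$ (resp.\ $\Afe_0$) for which $t\mapsto\alpha_t(A)$ is norm continuous form a unital, invariant $C^*$-subalgebra. It is dense in $\Afe$ (resp.\ $\Afe_0$) with respect to the seminorms.
\end{cor}

\begin{rem}
The proofs use only one special property of the one-particle propagator $u_s$: for almost every $s$, all the operators $\chi_Ru_s\chi_R$ are compact. By Mehler's formula this also holds for $-\Delta+\abs x^2/L^4$. So both results remain true for the trapped Hamiltonians that \cite{Sie25} proposes for the construction of KMS states.
\end{rem}

\section{The structure of the extended CAR algebra}\label{sec:structure}

Since $M_\tau$ need not be bounded on $\FS$, we allow operators that are bounded only sector by sector. For $k\in\IZ$, let $\cB_k$ be the space of linear maps on the algebraic sum of the $\FS_n$ that send each $\FS_n$ boundedly into $\FS_{n+k}$. Here $\FS_m:=\{0\}$ and $\nn\cdot_m:=0$ for $m<0$. We give $\cB_k$ the topology of the seminorms $\nn\cdot_n$, take adjoints sector by sector, and identify its bounded elements with their extensions to $\FS$. For $A\in\cB_k$ and $B\in\cB_l$,
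\begin{equation}\label{eq:cont}
 \nn{AB}_n\le\nn A_{n+l}\nn B_n,\qquad \nn{A^*}_n=\nn A_{n-k},
\end{equation}
so multiplication is jointly continuous and the adjoint is continuous.

Let $\cP_k\subseteq\cB_k$ be the span of all products of $p$ creation and $q$ annihilation operators, in any order, with $p-q=k$. The empty product is $\Id\in\cP_0$. Let $\cC_k$ be the closure of $\cP_k$ in $\cB_k$.

\begin{lem}\label{lem:closure}
We have $\cC_k\cC_l\subseteq\cC_{k+l}$ and $\cC_k^*=\cC_{-k}$, and $\Afe_k$ is the set of bounded elements of $\cC_k$. In particular, $\Afe_0$ and $\Afe$ are $C^*$-algebras.
\end{lem}

\begin{proof}
The first two relations hold for the spaces $\cP_k$ and pass to the closures by \eqref{eq:cont}. Using the CAR to move the annihilation operators (if $k\le0$) or the creation operators (if $k>0$) to the right, we see that $\cP_k\subseteq\Af_k$. Conversely, $\Af_k$ lies in the norm closure of $\cP_k$. Hence $\Afe_k$ is the seminorm closure of $\cP_k$ in $\Lb(\FS)$, which is the set of bounded elements of $\cC_k$. It follows that $\Afe_0$ and $\sum_k\Afe_k$ are $*$-algebras. The first is norm closed, and the second has norm closure $\Afe$.
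\end{proof}

For a bounded operator $K\colon\hs\to\hs\otimes\hs$, define $Q(K)\in\cB_1$ to be zero on $\FS_0$ and
\[
 Q(K)\psi:=n\sqrt{n+1}\,P_{n+1}(K\otimes\Id)\psi,\qquad \psi\in\FS_n,\ n\ge1 .
\]

\begin{lem}\label{lem:wick}
If $K$ is compact, then $Q(K)\in\cC_1$.
\end{lem}

\begin{proof}
For $K=|f_1\otimes f_2\rangle\langle g|$, formula \eqref{eq:fields} and the identity $P_{n+1}(\Id\otimes P_n)=P_{n+1}$ give $Q(K)=a^*(f_1)a^*(f_2)a(g)\in\cP_1$. Every compact $K$ is a norm limit of finite sums of such operators. The claim follows because $Q$ is linear and $\nn{Q(K)}_n\le n\sqrt{n+1}\,\nn K$.
\end{proof}

\section{Invariance under the time-integrated interaction}\label{sec:averaged}

Fix $\tau\in\IR$, and let $M_\tau\in\cB_0$ be defined sector by sector as in \eqref{eq:intro}. All operator integrals are taken in the strong sense. Put $u_s:=e^{\ii s\Delta}$ and $U_s:=u_s\otimes u_s$. Since $e^{-\ii sH^0}$ acts as $u_s^{\otimes n}$ on $\FS_n$,
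\begin{equation}\label{eq:T}
 M_\tau|_{\FS_n}=\sum_{i\ne j}T_{ij},\qquad T:=\int_0^\tau U_{-s}V_{12}U_s\dd s\in\Lb(\hs\otimes\hs),
\end{equation}
where $T_{ij}$ is $T$ acting on the factors $i$ and $j$. The operator $T$ is self-adjoint, and $T_{ij}=T_{ji}$ because $V$ is even. The next lemma is the only place where the decay of $V$ enters.

\begin{lem}\label{lem:compact}
For every $f\in\hs$, the operator $K_f\colon\hs\to\hs\otimes\hs$, $g\mapsto T(f\otimes g)$, is compact.
\end{lem}

\begin{proof}
We have $K_f=\int_0^\tau J_s\dd s$, where
\[
 J_s:=U_{-s}L_su_s,\qquad (L_sg)(x,y):=V(x-y)\,(u_sf)(x)\,g(y).
\]
Let $X_R:=\chi_R\otimes\chi_R$. If $\abs x>R$ or $\abs y>R$, then $\abs x>R/2$ or $\abs{x-y}>R/2$. Hence, for each fixed $s$,
\[
 \nn{(\Id-X_R)L_s}\le\nn V_\infty\nn{(1-\chi_{R/2})u_sf}+\nn{(1-\chi_{R/2})V}_\infty\nn f
 \xrightarrow{R\to\infty}0 .
\]
For $s\ne0$, the propagator $u_s$ has the bounded integral kernel $(4\pi\ii s)^{-d/2}e^{\ii\abs{x-y}^2/(4s)}$. So $\chi_Ru_s\chi_R$ is Hilbert--Schmidt, and so is its tensor square $X_RU_sX_R$. For $s\ne r$, the operator
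\[
 J_s^*J_r=u_{-s}L_s^*U_{s-r}L_ru_r=\lim_{R\to\infty}u_{-s}L_s^*\,(X_RU_{s-r}X_R)\,L_ru_r
\]
is therefore a norm limit of compact operators, hence compact.

Now let $g_j\to0$ weakly in $\hs$. Then
\[
 \nn{K_fg_j}^2=\int_0^\tau\!\!\int_0^\tau\langle g_j,J_s^*J_rg_j\rangle\dd r\dd s\longrightarrow0
\]
by dominated convergence, since the integrand is bounded by $\nn V_\infty^2\nn f^2\sup_j\nn{g_j}^2$ and tends to zero whenever $s\ne r$. Thus $K_f$ is compact.
\end{proof}

\begin{prop}\label{prop:kick}
For all $k\in\IZ$, we have $e^{\ii M_\tau}\cC_k\,e^{-\ii M_\tau}\subseteq\cC_k$.
\end{prop}

\begin{proof}
Write $\delta(A):=M_\tau A-AM_\tau$. Let $\psi\in\FS_n$, and label the factors of $f\otimes\psi$ by $0,1,\dots,n$. The sum in \eqref{eq:T} commutes with permutations, hence with the antisymmetrization. In the commutator with $a^*(f)$, the pairs that do not involve the factor $0$ cancel, which leaves
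\[
 \delta(a^*(f))\psi=2\sqrt{n+1}\sum_{j=1}^nP_{n+1}T_{0j}(f\otimes\psi)=2\,Q(K_f)\psi .
\]
For the last equality, note that the $n$ summands coincide. Indeed, for $j\ge2$ the transposition $\sigma$ of the factors $1$ and $j$ satisfies $T_{0j}=\sigma T_{01}\sigma$, $\sigma(f\otimes\psi)=-f\otimes\psi$ and $P_{n+1}\sigma=-P_{n+1}$.

Lemmas~\ref{lem:wick} and~\ref{lem:compact} now give $\delta(a^*(f))\in\cC_1$, and so $\delta(a(f))=-\delta(a^*(f))^*\in\cC_{-1}$. By the Leibniz rule and Lemma~\ref{lem:closure}, $\delta(\cP_k)\subseteq\cC_k$. Moreover,
\[
 \nn{\delta(A)}_n\le\bigl(\nn{M_\tau}_{n+k}+\nn{M_\tau}_n\bigr)\nn A_n,\qquad A\in\cB_k .
\]
This bound shows that $\delta(\cC_k)\subseteq\cC_k$, and that the series $e^{\ii M_\tau}Ae^{-\ii M_\tau}=\sum_{m\ge0}\frac{\ii^m}{m!}\,\delta^m(A)$ converges in every seminorm. For $A\in\cC_k$, its terms and hence its sum lie in $\cC_k$.
\end{proof}

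\section{Full dynamics}\label{sec:full}

Set $W(t):=e^{\ii tH}e^{-\ii tH^0}$ and $S_N(t):=\bigl(e^{\ii M_{t/N}}e^{\ii tH^0/N}\bigr)^N$. Both are unitary on each sector.

\begin{lem}\label{lem:product}
For all $t\in\IR$, $n\in\IN_0$ and $N\in\IN$,
\[
 \nn{W(t)-\Id}_n\le\abs t\,\nn{V_n},\qquad \nn{e^{\ii tH}-S_N(t)}_n\le\frac{t^2\nn{V_n}^2}{N}.
\]
\end{lem}

\begin{proof}
We work on $\FS_n$ and put $V_n(s):=e^{\ii sH_n^0}V_ne^{-\ii sH_n^0}$. Differentiating $W(s)$ on the common domain of $H_n$ and $H_n^0$ gives Duhamel's formula $W(\tau)=\Id+\ii\int_0^\tau W(s)V_n(s)\dd s$, and with it the first bound. It follows that
\[
 \nn{W(\tau)-\Id-\ii M_\tau}_n=\Bigl\lVert\int_0^\tau(W(s)-\Id)V_n(s)\dd s\Bigr\rVert_n\le\tfrac12\tau^2\nn{V_n}^2 .
\]
The same bound holds for $e^{\ii M_\tau}-\Id-\ii M_\tau$, because $\abs{e^{\ii x}-1-\ii x}\le x^2/2$ for real $x$ and $\nn{M_\tau}_n\le\abs\tau\nn{V_n}$. Hence
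\[
 \nn{e^{\ii\tau H}-e^{\ii M_\tau}e^{\ii\tau H^0}}_n=\nn{W(\tau)-e^{\ii M_\tau}}_n\le\tau^2\nn{V_n}^2 .
\]
Take $\tau=t/N$ and use that $\nn{Y^N-Z^N}\le N\nn{Y-Z}$ for unitaries $Y,Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The free dynamics $\alpha_t^0(A):=e^{\ii tH^0}Ae^{-\ii tH^0}$ sends $a^*(f)$ to $a^*(u_{-t}f)$. It therefore preserves $\cP_k$ and, by \eqref{eq:cont}, also $\cC_k$. Let $A\in\Afe_k$. Together with Proposition~\ref{prop:kick}, we obtain $S_N(t)AS_N(t)^*\in\cC_k$ for every $N$. By Lemma~\ref{lem:product} and \eqref{eq:cont}, these operators converge to $\alpha_t(A)$ in the seminorms. So $\alpha_t(A)$ is a bounded element of $\cC_k$, that is, $\alpha_t(A)\in\Afe_k$. As $\alpha_t$ is linear and preserves the operator norm, it also maps $\Afe$ into itself. Applying this to $\alpha_{-t}$ turns the inclusions into equalities.

For the continuity, note that $\nn{\alpha_t(A)}_n=\nn A_n$ for all $A\in\Lb(\FS)$. Hence it suffices to consider $t\to0$, and the operators $A$ with $\nn{\alpha_t(A)-A}_n\to0$ for all $n$ form a subspace of $\Lb(\FS)$ that is closed in the seminorms. This subspace contains every $A\in\cP_k$. Indeed, $\alpha_t(A)=W(t)\alpha^0_t(A)W(t)^*$, where $W(t)\to\Id$ in the seminorms by Lemma~\ref{lem:product}, and $\alpha_t^0(A)\to A$ in norm because $u_{-t}f\to f$ in $\hs$. So it contains every $\Afe_k$, and thus $\Afe$.
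\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The $\alpha_t$ are isometric $*$-automorphisms, so the elements with norm continuous orbit form a unital, invariant $C^*$-subalgebra. For $A\in\Afe_k$ and $\varepsilon>0$, consider the bounded operator $A_\varepsilon:=\varepsilon^{-1}\int_0^\varepsilon\alpha_s(A)\dd s$. By Theorem~\ref{thm:main}, its Riemann sums lie in $\Afe_k$ and converge in the seminorms, so $A_\varepsilon\in\Afe_k$. Its orbit is norm continuous, since $\nn{\alpha_t(A_\varepsilon)-A_\varepsilon}\le2\abs t\nn A/\varepsilon$. Finally, $A_\varepsilon\to A$ in the seminorms as $\varepsilon\to0$, again by Theorem~\ref{thm:main}. This proves density in each $\Afe_k$, and therefore in $\Afe$.
\end{proof}

\end{document}
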